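\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Invariant metrics on $SO(4)$]{A curvature identity for invariant metrics on $SO(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huizenga and Tapp that a nonnegatively curved left-invariant metric on $SO(4)$ with an eigenvector in a simple factor is a product metric or comes from a torus action. Our method is to add up the curvatures of nine planes. The total is a determinant minus a sum of squares, and the hypothesis makes the determinant vanish.
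\end{abstract}
\maketitle

\section{Introduction}

A compact Lie group carries many nonnegatively curved left-invariant metrics besides the bi-invariant ones, and one would like to know them all. Brown, Finck, Spencer, Tapp and Wu found them for $SO(3)$ and $U(2)$ in~\cite{SMALL}. For $SO(4)$, whose Lie algebra is a sum $\mg_1\oplus\mg_2$ of two copies of $so(3)$, Huizenga and Tapp proved the following partial classification \cite[Theorems 1.2 and 9.1]{HT}.

\begin{theorem}[Huizenga--Tapp]\label{main}
Let $h$ be a nonnegatively curved left-invariant metric on $SO(4)$ whose matrix, relative to a bi-invariant metric, has an eigenvector in $\mg_1$ or $\mg_2$. Then $h$ is a product metric or comes from a torus action.
\end{theorem}

These two families of known examples are defined in Section~\ref{S:known}. The proof in~\cite{HT}, which builds on~\cite{Tapp} and~\cite{Huizenga}, is the only one we know. It joins $h$ to a bi-invariant metric and studies the third derivative of curvature along the path. A case analysis of the lowest eigenspace of the initial velocity leads to a normal form, whose entries are then determined by a list of inequalities expanded by computer algebra.

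We work with the single metric $h$ and need none of these steps. The factors $\mg_1$ and $\mg_2$ are orthogonal in every bi-invariant metric, so an eigenvector in one of them is $h$-orthogonal to the other. This is all that we use.

\begin{theorem}\label{strong}
Let $h$ be a nonnegatively curved left-invariant metric on $SO(4)$. If some non-zero vector in one simple factor is $h$-orthogonal to the other factor, then $h$ is a product metric or comes from a torus action.
\end{theorem}

The new ingredient is the identity in Proposition~\ref{P:sum}. It turns nonnegative curvature into two bilinear equations, which we solve in Section~\ref{S:rigid}. The only outside result in the proof is P\"uttmann's formula for the curvature of a left-invariant metric.

Several ideas are borrowed. Twisting a plane by the inverse of the metric is familiar from M\"uter's study~\cite{Muter} of Cheeger's method. The vector $D$ below, and the square that it completes, appear in \cite[Proposition 3.1]{HT}, and our last step, which yields the constant $4/3$, is the one in \cite[Theorem 9.1]{HT}. Summing curvatures to force an equality also has precedents. Berger~\cite{Berger} averaged over mixed planes to study first variations of product metrics. Closer to our argument, the classification for $U(2)$ in~\cite{SMALL} rests on Milnor's lemma~\cite{Milnor} that the Ricci curvature is nonpositive in directions orthogonal to $[\mg,\mg]$. Our identity plays the role of that lemma for $SO(4)$.

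\section{Cheeger's method and the known metrics}\label{S:known}

In this section, we fix notation and describe the metrics in the conclusion of Theorem~\ref{main}. Only the notation and Definition~\ref{D:known} are needed later.

Let $G$ be a compact Lie group with Lie algebra $\mg$ and a bi-invariant metric $h_0=\lb\cdot,\cdot\rb$. The \emph{matrix} of a left-invariant metric $h$ is the positive definite self-adjoint map $\Phi:\mg\to\mg$ with $h(X,Y)=\lb\Phi X,Y\rb$. We write $|X|_h^2=h(X,X)$, and a star denotes the $h_0$-adjoint. For $G=SO(4)$, we choose $h_0$ so that each factor $\mg_i$ is Euclidean $\R^3$ with the cross product as its bracket.

\begin{definition}\label{D:known}
A left-invariant metric $h$ on $SO(4)$ is a \emph{product metric} if $h(\mg_1,\mg_2)=0$. It \emph{comes from a torus action} if there are a bi-invariant metric $h_1$ and non-zero vectors $E\in\mg_1$, $F\in\mg_2$ such that, with $\tau=\operatorname{span}\{E,F\}$ and $\mm=\tau^\perp$,
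\begin{enumerate}
\item $h(Z,\cdot)=h_1(Z,\cdot)$ for all $Z\in\mm$, and
\item $|W|_h^2\leq\frac43|W|_{h_1}^2$ for all $W\in\tau$.
\end{enumerate}
\end{definition}

These are the families of \cite[Sections 7.1 and 7.2]{HT}. A product metric lifts to a Riemannian product on $S^3\times S^3$, so the nonnegatively curved ones are listed by~\cite{SMALL}. The name of the second family refers to Cheeger's method~\cite{Cheeger}, which amounts to adding inverse matrices.

\begin{lem}[Cheeger]\label{L:cheeger}
Let $K\subset G$ be a closed subgroup with Lie algebra $\mk$. Let $P^{-1}$ and $R^{-1}$ be the matrices of nonnegatively curved left-invariant metrics on $G$ and $K$ respectively, the first being $\Ad_K$-invariant. Extend $R$ by zero on $\mk^\perp$. Then the metric on $G$ with matrix $(P+R)^{-1}$ has nonnegative curvature.
\end{lem}

\begin{proof}
In left trivializations, the differential of the multiplication map $G\times K\to G$ at $(x,a)$ is $L(X,Y)=\Ad_{a^{-1}}X+Y$. The inverse matrix of the quotient inner product is
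$$L(P\oplus R)L^*=\Ad_{a^{-1}}P\Ad_a+R=P+R.$$
So multiplication is a Riemannian submersion onto the stated metric, and O'Neill's formula applies.
\end{proof}

Multiplying $h_1$ by $4/3$ on the abelian subalgebra $\tau$ gives a nonnegatively curved metric~\cite{GZ}, which is $\Ad_K$-invariant for $K=\exp\tau$. Call its matrix $P^{-1}$. If $h$ satisfies (1), and (2) is strict for $W\neq0$, then $R=\Phi^{-1}-P$ is zero on $\mm$ and positive definite on $\tau$. Thus Lemma~\ref{L:cheeger} produces $h$ from a flat metric on the torus $K$. The other metrics satisfying (1) and (2) are limits of these.

The lemma also contains \cite[Theorem 1.1]{HT}, by the same submersion as is used there. If $h$ is nonnegatively curved on any compact $G$, take $K=G$, $P=(1-t)I$ and $R=t\Phi^{-1}$ with $0<t<1$. This shows that the path $((1-t)I+t\Phi^{-1})^{-1}$ from $h_0$ to $h$ stays nonnegatively curved.

\section{Curvature of mixed planes}\label{S:sum}

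In this section, we prove an identity which holds for every left-invariant metric $h$ on $SO(4)$, whatever its curvature.

P\"uttmann's formula~\cite{put}, valid for any choice of bi-invariant reference metric, expresses the unnormalized sectional curvature of $Z_1,Z_2\in\mg$ as
\begin{equation}\label{put}
\begin{split}
k_h(Z_1,Z_2)={}&\tfrac12\lb[\Phi Z_1,Z_2]+[Z_1,\Phi Z_2],[Z_1,Z_2]\rb-\tfrac34|[Z_1,Z_2]|_h^2\\
&+\lb S(Z_1,Z_2),\Phi^{-1}S(Z_1,Z_2)\rb-\lb S(Z_1,Z_1),\Phi^{-1}S(Z_2,Z_2)\rb,
\end{split}
\end{equation}
where $S(Z_1,Z_2)=\frac12([Z_1,\Phi Z_2]+[Z_2,\Phi Z_1])$.

Write the inverse of $\Phi$ in blocks with respect to $\mg_1\oplus\mg_2$:
$$P=\Phi^{-1}=\begin{pmatrix}A&C^*\\ C&B\end{pmatrix},\qquad C:\mg_1\to\mg_2.$$
Choose positively oriented $h_0$-orthonormal bases $\{X_i\}$ of $\mg_1$ and $\{Y_j\}$ of $\mg_2$ with $AX_i=a_iX_i$ and $BY_j=b_jY_j$. We take the determinant of $C$ in these bases. For $X\in\mg_1$ and $Y\in\mg_2$, let
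$$D(X,Y)=[PX,PY]-P\big([PX,Y]+[X,PY]\big).$$

\begin{prop}\label{P:sum}
With this notation,
$$\sum_{i,j=1}^3\Big(k_h(PX_i,PY_j)+\tfrac34|D(X_i,Y_j)|_h^2\Big)=6\det C.$$
\end{prop}

\begin{proof}
Fix $i$ and $j$. Since $PX_i=a_iX_i+CX_i$ and $PY_j=C^*Y_j+b_jY_j$, and the two factors commute, we have $[PX_i,X_i]=0$ and
\begin{align*}
u&:=[PX_i,Y_j]=[CX_i,Y_j]\in\mg_2,\\
v&:=[X_i,PY_j]=[X_i,C^*Y_j]\in\mg_1,\\
w&:=[PX_i,PY_j]=b_ju+a_iv.
\end{align*}
For $Z_1=PX_i$ and $Z_2=PY_j$, the last term of~\eqref{put} is therefore zero. As $D(X_i,Y_j)=w-P(u+v)$, we get
\begin{align*}
k_h(PX_i,PY_j)&=\tfrac12\lb u+v,w\rb-\tfrac34|w|_h^2+\tfrac14\lb u-v,P(u-v)\rb,\\
\tfrac34|D(X_i,Y_j)|_h^2&=-\tfrac32\lb u+v,w\rb+\tfrac34|w|_h^2+\tfrac34\lb u+v,P(u+v)\rb.
\end{align*}
Adding these lines and using $\lb u+v,w\rb=b_j|u|^2+a_i|v|^2$ shows that the $(i,j)$ term of the sum equals
\begin{equation}\label{three}
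\lb u,(B-b_jI)u\rb+\lb v,(A-a_iI)v\rb+\lb u,Cv\rb.
\end{equation}

We sum the three parts separately, using that $\lb[\cdot,\cdot],\cdot\rb$ is alternating. Expanding $u$ in the basis $\{Y_l\}$ gives
$$\sum_j\lb u,(B-b_jI)u\rb=\sum_{j,l}(b_l-b_j)\lb CX_i,[Y_j,Y_l]\rb^2=0,$$
because the summand is antisymmetric in $j$ and $l$. In the same way, the second part of~\eqref{three} sums to zero over $i$. For the third, expand $v$ in the basis $\{X_l\}$:
\begin{align*}
\sum_{i,j}\lb u,Cv\rb
&=\sum_{i,j,l}\lb[CX_i,Y_j],CX_l\rb\,\lb[X_i,C^*Y_j],X_l\rb\\
&=\sum_{i,j,l}\lb[CX_l,CX_i],Y_j\rb\,\lb C[X_l,X_i],Y_j\rb\\
&=\sum_{i\neq l}\lb[CX_l,CX_i],C[X_l,X_i]\rb.
\end{align*}
Each of these six terms is the triple product of the images under $C$ of a positively oriented orthonormal basis $\{X_l,X_i,[X_l,X_i]\}$, and so equals $\det C$.
\end{proof}

\section{Rigidity for $SO(4)$}\label{S:rigid}

We now prove Theorem~\ref{strong}, and with it Theorem~\ref{main}, keeping the notation of the previous section.

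\begin{proof}[Proof of Theorem~\ref{strong}]
After interchanging the factors if necessary, there is a non-zero $X_0\in\mg_1$ with $\Phi X_0\in\mg_1$. Since $P(\Phi X_0)=X_0$ has no $\mg_2$-component, $C(\Phi X_0)=0$. Thus $\det C=0$. The curvatures in Proposition~\ref{P:sum} are nonnegative, so every $D(X_i,Y_j)$ vanishes. By bilinearity, $D(X,Y)=0$ for all $X\in\mg_1$ and $Y\in\mg_2$. The two components of this equation are
\begin{align}
[AX,C^*Y]-A[X,C^*Y]&=C^*[CX,Y],\label{E1}\\
[CX,BY]-B[CX,Y]&=C[X,C^*Y].\label{E2}
\end{align}

If $C=0$, then $h$ is a product metric, so assume $C\neq0$. Let $N=\ker C$, a line or a plane in $\mg_1$. Its orthogonal complement $N^\perp$ in $\mg_1$ is the image of $C^*$. Taking $X\in N$ in~\eqref{E2} gives $[N,N^\perp]\subset N$. If $N$ were a line, the cross product would give $[N,N^\perp]=N^\perp$ instead. Hence $C$ has rank one.

Let $E\in\mg_1$ and $F\in\mg_2$ be unit vectors spanning the images of $C^*$ and $C$. Their orthogonal complements in the respective factors are the planes $\mm_1=\ker C$ and $\mm_2=\ker C^*$. Since $[\mg_1,E]=\mm_1$ and $[F,\mg_2]=\mm_2$, the right sides of~\eqref{E1} and~\eqref{E2} vanish. The equations now say that $A$ commutes with $\ad_E$ and $B$ commutes with $\ad_F$. In particular, $A$ preserves the image $\mm_1$ of $\ad_E$. On this plane, $A$ is self-adjoint and commutes with a quarter turn, so it is a scalar. Likewise, $B$ is a scalar on $\mm_2$. As $P=A$ on $\mm_1$ and $P=B$ on $\mm_2$, there are constants $c,d>0$ with
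$$\Phi|_{\mm_1}=cI,\qquad\Phi|_{\mm_2}=dI.$$
This is condition (1) of Definition~\ref{D:known}, for $\mm=\mm_1\oplus\mm_2$ and the bi-invariant metric $h_1=c\,h_0|_{\mg_1}\oplus d\,h_0|_{\mg_2}$.

For condition (2), apply~\eqref{put} with $h_1$ as the reference metric. The matrix of $h$ is then the identity on $\mm$, so for $Z_1,Z_2\in\mm$,
$$0\leq k_h(Z_1,Z_2)=|[Z_1,Z_2]|_{h_1}^2-\tfrac34|[Z_1,Z_2]|_h^2.$$
Every $W=\alpha E+\beta F\in\tau$ is such a bracket. Indeed, choose $E_1,E_2\in\mm_1$ and $F_1,F_2\in\mm_2$ with $[E_1,E_2]=E$ and $[F_1,F_2]=F$; then $W=[\alpha E_1+\beta F_1,E_2+F_2]$. Therefore $|W|_h^2\leq\frac43|W|_{h_1}^2$, and $h$ comes from a torus action.
\end{proof}

Proposition~\ref{P:sum} also shows that $\det C\geq0$ for every nonnegatively curved left-invariant metric on $SO(4)$, and the proof above classifies the case of equality. The remaining known examples arise from Lemma~\ref{L:cheeger} with $K$ a diagonal subgroup, and they have $\det C>0$. Our argument does not decide whether there are others.

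\end{document}
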